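\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[Large character sums for characters of fixed order]{A note on large character sums for characters of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that real characters have sums of the size found by de la Bret\`eche and Tenenbaum for complex characters. If $\exp(\sqrt{\log X}\log\log X)\leq x\leq X^{1-\ep}$, then some fundamental discriminant $X<d\leq 2X$ satisfies
$$
\sum_{n\leq x}\chi_d(n)\geq \sqrt{x}\exp\bigg((\sqrt2+o(1))\sqrt{\frac{\log (X/x)\log\log\log X}{\log\log X}}\bigg).
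$$
Earlier bounds of this shape for real characters assumed the Generalized Riemann Hypothesis. We obtain a similar result for every fixed order $g\geq 3$ when $x\leq X^{1/2-\ep}$. For shorter sums, we also improve the known bounds for the family of all characters to a prime modulus. As a consequence, the conjecture of Granville and Soundararajan on approximating character sums by sums over smooth numbers fails with the exponent $A=1$.
\end{abstract}

\maketitle

\section{Introduction}

The study of large values of the character sum $S(x,\chi)=\sum_{n\leq x}\chi(n)$ goes back to Paley, who found real characters modulo $q$ whose sums reach the order $\sqrt q\log\log q$. In his examples the length $x$ is at our disposal. Granville and Soundararajan \cite{GrSo01} began the systematic study of sums of \emph{prescribed} length, both for the characters to a given modulus and for real characters. To describe what is known, write $\log_j$ for the $j$-th iterate of the logarithm and put
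$$
\Phi(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}}.
$$

Let $q$ be a large prime. Using Soundararajan's resonance method \cite{So08}, Hough \cite{Ho13} showed that for $\exp(4\sqrt{\log q\log_2q}\log_3q)<x<q^{1-\ep}$ one has
\begin{equation}\label{Eq:Hough}
\max_{\chi\neq\chi_0\bmod q}|S(x,\chi)|\geq\sqrt x\exp\bigg((1+o(1))\sqrt{\frac{\log(q/x)}{\log_2q}}\bigg).
\end{equation}
De la Bret\`eche and Tenenbaum \cite{BrTe19}, building on the work of Bondarenko and Seip \cite{BoSe17} on GCD sums, then proved for $\exp((\log q)^{1/2+\ep})\leq x\leq q^{1-\ep}$ that
\begin{equation}\label{Eq:BT}
\max_{\chi\neq\chi_0\bmod q}|S(x,\chi)|\geq\sqrt x\exp\Big((\sqrt2+o(1))\Phi(q/x)\Big).
\end{equation}

Less has been proved for the real characters $\chi_d$ attached to fundamental discriminants. For $\exp(\sqrt{\log X})\leq x\leq X\exp(-\sqrt{\log X})$, Theorem 10 of \cite{GrSo01} gives
\begin{equation}\label{Eq:GS}
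\max_{X\leq|d|\leq2X}S(x,\chi_d)\geq\sqrt x\exp\bigg((1+o(1))\frac{\sqrt{\log X}}{\log_2X}\bigg).
\end{equation}
Bounds of the shape \eqref{Eq:Hough} and \eqref{Eq:BT} in this family were obtained under the Generalized Riemann Hypothesis (GRH) in work of Dong and Zhang \cite{DoZh25} and of Dong, Wang, Wang, Zhang and Zhao \cite{DWWZZ26}; see also \cite{DSWZZ25}. The resonator behind \eqref{Eq:BT} involves integers $n$ larger than any power of $X$, and GRH serves to average $\chi_d(n)$ over $d$ for such $n$.

Shorter sums are expected to be governed by smooth numbers. Let $\Psi(x,y;\chi)$ be the sum of $\chi(n)$ over the $n\leq x$ with no prime factor exceeding $y$, and let $\Psi(x,y)$ be the number of these $n$. Conjecture 1 of \cite{GrSo01} asserts that for some constant $A>0$, uniformly for non-principal $\chi\bmod q$ and $x\leq q$,
\begin{equation}\label{Eq:Conj}
S(x,\chi)=\Psi(x,y;\chi)+o(\Psi(x,y;\chi_0)),\qquad y=(\log q+\log^2x)(\log_2q)^A.
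\end{equation}
Hough \cite{Ho13} proved that $A\geq1$ is necessary, and his bounds for short sums were refined in \cite{Mu20, End26}. He gave a heuristic in favour of $A=1$, but also raised the possibility that character sums get larger than $\Psi(x,\log q\log_2q)$.

We shall establish \eqref{Eq:BT} for real characters, with the same constant and without any hypothesis, and we shall rule out $A=1$. We average over the quotients of two characters of prime conductor. Such an average of $\chi(n)$ is a square once the trivial quotients are included. This positivity was used by Lamzouri \cite{La26} to find large values of $L(\sigma,\chi)$ for characters of fixed order, and by Darbar, Kerr, Munsch and Shparlinski \cite{DKMS26}, together with resonators, for ratio sets of characters. By itself it gives no upper bound for the mean square of a resonator. We avoid the need for one by taking the resonator to be a Perron--Frobenius eigenvector. This device comes from coding theory, where it yields the linear programming bound of \cite{MRRW77}; see \cite{FrTi05, NaSa09}. The eigenvalue is estimated with weights of the Bondarenko--Seip type.

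For $u,V>0$ define
$$
E(u,V)=\begin{cases}u\log(eV/u)&\text{if }u\leq V,\\ V&\text{if }u>V.\end{cases}
$$

\begin{thm}\label{Thm:Real}
Let $X$ be large and $\exp((\log X)^{1/3})\leq x\leq X\exp(-(\log X)^{1/3})$. There is a fundamental discriminant $X<d\leq2X$ for which
$$
S(x,\chi_d)\geq\sqrt x\exp\bigg((1+o(1))\,E\Big(\frac{\log x}{\log_2X},\sqrt2\,\Phi(X/x)\Big)\bigg).
$$
\end{thm}

The exponent equals $(\sqrt2+o(1))\Phi(X/x)$ as soon as $\log x\geq\sqrt{2\log X\log_2X\log_3X}$. It exceeds the exponent in \eqref{Eq:GS} by an unbounded factor whenever $\exp(\sqrt{\log X})\leq x\leq X^{1-\ep}$. The same argument applies to complex characters.

\begin{thm}\label{Thm:Complex}
Let $X$ be large.

\textup{(i)} Fix $g\geq3$ and let $\exp((\log X)^{1/3})\leq x\leq\sqrt X\exp(-(\log X)^{1/3})$. There is a primitive character $\chi$ of order $g$, with conductor in $(X,2X]$, for which
$$
|S(x,\chi)|\geq\sqrt x\exp\bigg((1+o(1))\,E\Big(\frac{\log x}{\log_2X},\Phi(X/x^2)\Big)\bigg).
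$$

\textup{(ii)} If $X$ is prime, the lower bound of Theorem \ref{Thm:Real} holds, in the same range, for $|S(x,\chi)|$ with some non-principal $\chi\bmod X$.
\end{thm}

Suppose that $\log x=\tau\sqrt{\log X\log_2X}$ with $\tau>0$ fixed. Then the exponent in (ii) is $(\tau/2+o(1))\sqrt{\log X/\log_2X}\,\log_4X$, while Hough's exponent in this transition range is $O(\sqrt{\log X/\log_2X})$. For still shorter sums we confirm the possibility that he raised.

\begin{thm}\label{Thm:Smooth}
Fix $0<c<1/2$, let $X$ be large and put $x=\exp(\sqrt{\log X})$. There is a fundamental discriminant $X<d\leq2X$ for which
$$
S(x,\chi_d)\geq2\Psi(x,\,c\log X\log_2X\log_3X).
$$
The same bound holds for $|S(x,\chi)|$ with some non-principal $\chi\bmod X$ if $X$ is prime. If $c<1/4$, it also holds for $|S(x,\chi)|$ with some primitive $\chi$ of any fixed order $g\geq3$ and conductor in $(X,2X]$. Consequently \eqref{Eq:Conj} is false for $A=1$ in each of these families.
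\end{thm}

Theorem \ref{Thm:Real} weakens when $x=X^{1-o(1)}$, and for such $x$ positivity alone has not given us an exponent of order $\Phi(X)$. A zero-free half-plane is enough for this. We state it as a hypothesis, which according to the recent preprint \cite{OAI26} holds with $\theta=7/8$. (See \cite{DWZZ26} for its use in connection with large values of quadratic $L$-functions.) The preceding theorems do not depend on it.

\begin{thm}\label{Thm:Long}
Let $1/2\leq\theta<1$, and assume that no Dirichlet $L$-function vanishes in $\textup{Re}(s)>\theta$. Let $X$ be large and $\min(x,X/x)\geq\exp(\sqrt{\log X}\log_2X)$. There is a fundamental discriminant with $X<|d|\leq2X$ for which
$$
S(x,\chi_d)\geq\sqrt x\exp\Big(\big(\sqrt{1-\theta}+o(1)\big)\Phi(X)\Big).
$$
\end{thm}

\section{Proof of Theorems \ref{Thm:Real}, \ref{Thm:Complex} and \ref{Thm:Smooth}}

\begin{lem}\label{Lem:Eigen}
Let $\psi_1,\dots,\psi_N$, with $N\geq2$, be homomorphisms from an abelian group $\Gamma$ to the unit circle. Let $f:\Gamma\to[0,\infty)$ have finite support and satisfy $f(\gamma)=f(\gamma^{-1})$, and put $F(\psi)=\sum_\gamma f(\gamma)\psi(\gamma)$. Let $r:\Gamma\to[0,\infty)$ be supported on at most $M$ elements, with $\sum_m r(m)^2\leq1$, and put
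$$
\Lambda=\sum_{\gamma\in\Gamma}f(\gamma)\sum_{m\in\Gamma}r(m)r(m\gamma),\qquad D=\frac MN\sum_{\gamma\in\Gamma}f(\gamma).
$$
If $\Lambda>D$, then $F(\psi_i\overline{\psi_j})\geq\Lambda-D$ for some $i\neq j$.
\end{lem}

\begin{proof}
Note that $F$ is real. Let $\M$ be the support of $r$. The matrix $(f(m/n))_{m,n\in\M}$ is symmetric with non-negative entries. Its largest eigenvalue $\lambda$ therefore has a unit eigenvector $v$ with non-negative entries, and testing against $r$ gives $\lambda\geq\Lambda$. Extend $v$ by zero to $\Gamma$. Then
\begin{equation}\label{Eq:Perron}
\sum_{n}f(m/n)v(n)\geq\lambda v(m)\qquad\text{for all }m\in\Gamma,
\end{equation}
since equality holds on $\M$ and the right side vanishes elsewhere. Define $R(\psi)=\sum_mv(m)\psi(m)$ and
$$
\nu(\gamma)=\frac1{N^2}\sum_{i,j}\psi_i(\gamma)\overline{\psi_j(\gamma)}=\bigg|\frac1N\sum_i\psi_i(\gamma)\bigg|^2\geq0.
$$
As $\nu(1)=1$, we have
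$$
I_0:=\frac1{N^2}\sum_{i,j}|R(\psi_i\overline{\psi_j})|^2=\sum_{m,m'}v(m)v(m')\nu(m/m')\geq1.
$$
By \eqref{Eq:Perron} and the non-negativity of $v$ and $\nu$,
$$
I_1:=\frac1{N^2}\sum_{i,j}F(\psi_i\overline{\psi_j})|R(\psi_i\overline{\psi_j})|^2
=\sum_{m,m'}\Big(\sum_nf(m/n)v(n)\Big)v(m')\nu(m/m')\geq\lambda I_0.
$$
The terms $i=j$ contribute at most $D$ to $I_1$, because $(\sum_mv(m))^2\leq M$. Let $\Delta$ be the larger of $0$ and $\max_{i\neq j}F(\psi_i\overline{\psi_j})$. Then $\lambda I_0\leq D+\Delta I_0$, so that $\Delta\geq\lambda-D/I_0\geq\Lambda-D>0$. The lemma follows.
\end{proof}

We use two groups. In the \emph{complex case}, $\Gamma$ is the multiplicative group of positive rationals and $\kappa=\sqrt2$. In the \emph{real case}, $\Gamma$ is this group modulo squares, with the squarefree positive integers as representatives, and $\kappa=2$. For large $M$ we set
$$
w=(\log M)^{1+2/(\log_3M)^2}.
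$$
The next lemma supplies the function $r$. Its weights are modelled on those of \cite{BoSe17, BrTe19}.

\begin{lem}\label{Lem:Weights}
Fix $0<\ep<1/10$ and let $M$ be large. In either case there are a set $\p$ of primes in $[\log M,w]$, numbers $0<b_p\leq p^{-1/2}$ with
\begin{equation}\label{Eq:SumB}
\sum_{p\in\p}b_p\geq(1-2\ep)\kappa\Phi(M),
\end{equation}
and a function $r:\Gamma\to[0,\infty)$, supported on at most $M$ elements of the subgroup generated by $\p$ and with $\sum_mr(m)^2\leq1$, having the following property. If $\ell,\ell'$ are positive integers and $\ell\ell'$ is a product of at most $\sqrt{\log M}$ distinct primes of $\p$, then
\begin{equation}\label{Eq:Corr}
\sum_{m\in\Gamma}r(m)r(m\ell/\ell')\geq\frac\ep2\sqrt{\ell\ell'}\prod_{p\mid\ell\ell'}b_p.
\end{equation}
\end{lem}

\begin{proof}
Put $B=(\log M)/(1+3\ep)$ and $z=B\log B$, and write $u_p=\log(p/z)$. Let $\p$ consist of the primes with
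$$
U_0:=(\log_2B)^2<u_p\leq U_1:=\frac{\log B}{(\log_2B)^2}.
$$
These lie in $[\log M,w]$. The prime number theorem gives
$$
T:=\sum_{p\in\p}\frac1{pu_p}\sim\int_{U_0}^{U_1}\frac{du}{u(u+\log z)}\sim\frac{\log_2B}{\log B}.
$$
Define
$$
\delta_p=\frac{B}{Tpu_p^2}=\frac{e^{-u_p}}{u_p^2\,T\log B},\qquad b_p=\kappa\sqrt{\frac{\delta_p(1-\delta_p)}p}.
$$
For large $M$ we have $e^{-u_p}u_p^{-3}\leq\delta_p\leq e^{-u_p}$, and hence
\begin{equation}\label{Eq:Delta}
1+\log(2/\delta_p)\leq(1+\ep)u_p.
\end{equation}
Moreover $b_p\leq p^{-1/2}$, and $\sum_pb_p\sim\kappa\sqrt{BT}\sim\kappa\Phi(M)/\sqrt{1+3\ep}$, which gives \eqref{Eq:SumB}.

In the real case define $\rho_p$ on $\mathbb Z/2\mathbb Z$ by $\rho_p(0)=\sqrt{1-\delta_p}$ and $\rho_p(1)=\sqrt{\delta_p}$. In the complex case define $\rho_p$ on $\mathbb Z$ by $\rho_p(0)=\sqrt{1-\delta_p}$, $\rho_p(\pm1)=\sqrt{\delta_p/2}$, and $\rho_p(j)=0$ otherwise. In both cases
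\begin{equation}\label{Eq:Local}
\sum_j\rho_p(j)^2=1,\qquad\sum_j\rho_p(j)\rho_p(j\pm1)=b_p\sqrt p.
\end{equation}
Since $-(1-\delta_p)\log(1-\delta_p)\leq\delta_p$, it follows from \eqref{Eq:Delta} that
\begin{equation}\label{Eq:Entropy}
-\sum_{p\in\p}\sum_j\rho_p(j)^2\log\big(\rho_p(j)^2\big)\leq(1+\ep)\sum_{p\in\p}\delta_pu_p=(1+\ep)B.
\end{equation}
For $m=\prod_{p\in\p}p^{j_p}$ let $\rho(m)=\prod_{p\in\p}\rho_p(j_p)$, and let $\rho$ vanish on the rest of $\Gamma$. We take $r(m)=\rho(m)$ if $\rho(m)^2\geq1/M$, and $r(m)=0$ otherwise. As $\sum_m\rho(m)^2=1$, the support of $r$ has at most $M$ elements.

To prove \eqref{Eq:Corr}, write $m=m_1m_2$, where $m_1$ involves the primes dividing $\ell\ell'$ and $m_2$ the other primes of $\p$. Factor $\rho(m)=\rho'(m_1)\rho''(m_2)$ accordingly, so that
\begin{equation}\label{Eq:Split}
\rho(m)\rho(m\ell/\ell')=\rho'(m_1)\rho'(m_1\ell/\ell')\,\rho''(m_2)^2.
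\end{equation}
Call $m_2$ good if $\rho''(m_2)^2\geq e^{-(1+2\ep)B}$. The numbers $\rho''(m_2)^2$ form a probability distribution, under which $-\log(\rho''(m_2)^2)$ has mean at most $(1+\ep)B$ by \eqref{Eq:Entropy}. By Markov's inequality the good $m_2$ have total mass at least $\ep/(1+2\ep)\geq\ep/2$.

By \eqref{Eq:Delta}, every non-zero value of $(\rho')^2$ is at least $\exp(-2U_1\sqrt{\log M})\geq e^{-\ep B}$. Thus, if $m_2$ is good and \eqref{Eq:Split} is non-zero, both $\rho(m)^2$ and $\rho(m\ell/\ell')^2$ are at least $1/M$. So \eqref{Eq:Split} equals $r(m)r(m\ell/\ell')$ for every good $m_2$. Summing over these $m_2$, and over all $m_1$ by means of \eqref{Eq:Local}, we obtain \eqref{Eq:Corr}.
\end{proof}

With the notation of Lemma \ref{Lem:Weights}, put $V=(1-3\ep)\kappa\Phi(M)$. For $j\leq\sqrt{\log M}$ we have $j\max_pb_p\leq1$. Choosing the primes one at a time, we deduce from \eqref{Eq:SumB} that
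\begin{equation}\label{Eq:Tuples}
\sum_{\substack{p_1,\dots,p_j\in\p\\ \text{distinct}}}b_{p_1}\cdots b_{p_j}\geq\Big(\sum_{p\in\p}b_p-1\Big)^j\geq V^j.
\end{equation}
The two lemmas now give a statement about arbitrary multiplicative functions.

\begin{lem}\label{Lem:Main}
Let $\psi_1,\dots,\psi_N$ be completely multiplicative functions taking values on the unit circle (complex case) or in $\{-1,1\}$ (real case). Put $M=N/x$ in the complex case and $M=N/\sqrt x$ in the real case. Suppose that $M$ is large and that $k$ is an integer with
$$
(\log_2M)^2\leq k\leq\kappa\Phi(M),\qquad w^k\leq x.
$$
Then for some $i\neq j$ we have
$$
\bigg|\sum_{n\leq x}\psi_i(n)\overline{\psi_j(n)}\bigg|\geq\sqrt x\,\bigg(\frac{(e+o(1))\kappa\Phi(M)}k\bigg)^k,
$$
uniformly as $M\to\infty$. In the real case the absolute value may be omitted.
\end{lem}

\begin{proof}
Each $\psi_i$ defines a homomorphism on $\Gamma$. Fix $\ep$ and apply Lemma \ref{Lem:Eigen} with the function $r$ of Lemma \ref{Lem:Weights}. We have $2k\leq\sqrt{\log M}$, and any product of $k$ primes of $\p$ is at most $x$.

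In the real case take $f(\ell)=\lfloor\sqrt{x/\ell}\rfloor$ for squarefree $\ell$. Then $F(\psi)=\sum_{n\leq x}\psi(n)$ and $D\leq\sqrt x$. In $\Lambda$ we keep only the products $\ell$ of $k$ distinct primes of $\p$, for which $f(\ell)\geq\frac12\sqrt{x/\ell}$. By \eqref{Eq:Corr} and \eqref{Eq:Tuples},
\begin{equation}\label{Eq:LambdaR}
\Lambda\geq\frac\ep4\sqrt x\,\frac{V^k}{k!}.
\end{equation}

In the complex case let $f(\gamma)$ count the pairs $n,n'\leq x$ with $n/n'=\gamma$. Then $F(\psi)=|\sum_{n\leq x}\psi(n)|^2$ and $D\leq x$. For coprime $\ell,\ell'\leq x$ we have
$$
f(\ell/\ell')=\Big\lfloor\frac x{\max(\ell,\ell')}\Big\rfloor\geq\frac x{2\sqrt{\ell\ell'}}\exp\Big(-\frac12|\log(\ell/\ell')|\Big).
$$
Therefore \eqref{Eq:Corr} gives
$$
\Lambda\geq\frac{\ep x}{4(k!)^2}\sum_{\substack{p_1,p_1',\dots,p_k,p_k'\in\p\\ \text{distinct}}}\Big(\prod_{t\leq k}b_{p_t}b_{p_t'}\Big)\exp\bigg(-\frac12\Big|\sum_{t\leq k}\log\frac{p_t}{p_t'}\Big|\bigg).
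$$
Average each term over the $2^k$ ways of interchanging $p_t$ and $p_t'$. The product is unchanged, and the sum in the exponential has root mean square at most
$$
\sqrt k\,\log\frac w{\log M}=\frac{2\sqrt k\log_2M}{(\log_3M)^2}=o(k).
$$
By Jensen's inequality and \eqref{Eq:Tuples},
\begin{equation}\label{Eq:LambdaC}
\Lambda\geq\frac\ep4\,x\,e^{o(k)}\Big(\frac{V^k}{k!}\Big)^2.
\end{equation}

Finally, $V^k/k!=e^{o(k)}(eV/k)^k$ and $eV/k\geq e(1-3\ep)>3/2$. Hence $\Lambda\geq2D$ in both cases. Lemma \ref{Lem:Eigen}, with \eqref{Eq:LambdaR} or \eqref{Eq:LambdaC}, produces a sum of size at least $\sqrt x\,e^{o(k)}(eV/k)^k$. Since $\ep$ is arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Real} and \ref{Thm:Complex}]
Let $g\geq2$, and let $q_1,\dots,q_N$ be the primes congruent to $1$ modulo $2g$ in $(\sqrt X,\sqrt{2X}]$, so that $N\asymp_g\sqrt X/\log X$. Choose a character $\chi_i\bmod q_i$ of order $g$. For $i\neq j$ the moduli are coprime, so $\chi_i\overline{\chi_j}$ is primitive of order $g$ and conductor $q_iq_j\in(X,2X]$. When $g=2$ it is $\chi_d$ with $d=q_iq_j$.

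Let $\psi_i$ be the completely multiplicative function with $\psi_i(q_i)=1$ and $\psi_i(p)=\chi_i(p)$ for the other primes. Then
\begin{equation}\label{Eq:Modify}
\bigg|S(x,\chi_i\overline{\chi_j})-\sum_{n\leq x}\psi_i(n)\overline{\psi_j(n)}\bigg|\leq\frac x{q_i}+\frac x{q_j}\leq2\sqrt x.
\end{equation}
If $g=2$ we are in the real case, with $\log M\sim\frac12\log(X/x)$ and $\kappa\Phi(M)\sim\sqrt2\,\Phi(X/x)$. If $g\geq3$ we are in the complex case, with $\log M\sim\frac12\log(X/x^2)$ and $\kappa\Phi(M)\sim\Phi(X/x^2)$.

For Theorem \ref{Thm:Complex}(ii) we take instead all $N=X-1$ characters modulo $X$, redefined to equal $1$ at the prime $X$. This does not affect the integers $n\leq x$, and the quotients with $i\neq j$ are non-principal. Here $\log M\sim\log(X/x)$ and $\kappa\Phi(M)\sim\sqrt2\,\Phi(X/x)$.

In each of the three situations we apply Lemma \ref{Lem:Main} with
\begin{equation}\label{Eq:K}
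k=\Big\lfloor\min\Big(\kappa\Phi(M),\frac{\log x}{\log w}\Big)\Big\rfloor.
\end{equation}
Since $M\leq X$, we have $k\geq(1+o(1))\min(\kappa\Phi(M),\log x/\log_2X)$. In particular $k\geq(\log_2M)^2$. The function $E$ is non-decreasing in each variable and homogeneous of degree one, so
$$
k\log\frac{(e+o(1))\kappa\Phi(M)}k=(1+o(1))E(k,\kappa\Phi(M))\geq(1+o(1))E\Big(\frac{\log x}{\log_2X},\kappa\Phi(M)\Big).
$$
This tends to infinity, so the error in \eqref{Eq:Modify} is negligible, and both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Smooth}]
Put $y=c\log X\log_2X\log_3X$, $u=\log x/\log y$ and
$$
W=\frac{2\sqrt y}{\log y}\sim2\sqrt c\,\Phi(X).
$$
Define $\eta$ by $y^\eta=W/u$. As $W/u\asymp\sqrt{\log_2X\log_3X}$, we have $0<\eta=o(1)$, and the prime number theorem gives $\sum_{p\leq y}p^{-1/2-\eta}\sim Wy^{-\eta}=u$. By Rankin's bound,
\begin{equation}\label{Eq:Rankin}
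\Psi(x,y)\leq x^{1/2+\eta}\prod_{p\leq y}\big(1-p^{-1/2-\eta}\big)^{-1}=\sqrt x\,\Big(\frac{(e+o(1))W}u\Big)^u.
\end{equation}

We use the same three families as in the previous proof. Now $\log M\asymp\log X$, the minimum in \eqref{Eq:K} is its second entry, and $k=u(1+O((\log_3X)^{-2}))$. Also $\log(\kappa\Phi(M)/u)\ll\log_3X$, so replacing $k$ by $u$ changes the bound of Lemma \ref{Lem:Main} by a factor $e^{o(u)}$. Together with \eqref{Eq:Modify} and \eqref{Eq:Rankin}, that lemma gives a character sum of size at least
$$
\sqrt x\,\Big(\frac{(e+o(1))\kappa\Phi(M)}u\Big)^u\geq\Psi(x,y)\Big(\frac{\kappa\Phi(M)}W+o(1)\Big)^u.
$$
The ratio $\kappa\Phi(M)/W$ tends to $1/\sqrt{2c}$ for real characters and for a prime modulus, and to $1/(2\sqrt c)$ for order $g\geq3$. These limits exceed $1$ and $u\to\infty$, which proves the stated bounds.

For $X\leq q\leq2X$ we have $(\log q+\log^2x)\log_2q\leq y$. Thus \eqref{Eq:Conj} with $A=1$ would give $|S(x,\chi)|\leq(1+o(1))\Psi(x,y)$, a contradiction.
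\end{proof}

\section{Proof of Theorem \ref{Thm:Long}}

Fix $0<\delta<(1-\theta)/4$. It is enough to obtain the exponent $(2\sqrt\delta+o(1))\Phi(X)$. If $x\leq X^{1-2\delta}$, this follows from Theorem \ref{Thm:Real}. We may therefore assume that $H:=X/x\leq X^{2\delta}$. As in \cite{GrSo01, Ho13}, we pass to the Fourier expansion for odd characters.

Let $\Q$ be the set of primes $q\equiv3\pmod4$ in $(X,2X]$, so that $\chi_{-q}=(\frac\cdot q)$. If $n\geq1$ is not a square, both $(\frac{4n}\cdot)$ and $(\frac{-4n}\cdot)$ are non-principal. The explicit formula \cite[Chapter 19]{Da00} and our hypothesis then give
\begin{equation}\label{Eq:Primes}
\sum_{q\in\Q,\ q\leq t}\chi_{-q}(n)\log q\ll X^\theta\log^2(nX)\qquad(t\leq2X).
\end{equation}
Take $r$ from the real case of Lemma \ref{Lem:Weights} with $M=X^\delta$, and put $R_q=\sum_mr(m)\chi_{-q}(m)$. Every $m$ in the support of $r$ has $\log m\ll w\ll(\log X)^2$, and $(\sum_mr(m))^2\leq M$. Hence
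\begin{equation}\label{Eq:R}
R_q^2\leq M,\qquad\sum_{q\in\Q}R_q^2\log q\ll X+MX^{\theta+o(1)}\ll X.
\end{equation}

Let $Y=xX^{-2\delta}$, and let $S_q^*$ be the mean of $S(t,\chi_{-q})$ over $x-Y\leq t\leq x+Y$. P\'olya's expansion \cite[(3)]{GrSo01} reads
$$
S(t,\chi_{-q})=\frac{\sqrt q}\pi\sum_{h\leq X}\frac{\chi_{-q}(h)}h\Big(1-\cos\frac{2\pi ht}q\Big)+O(\log X).
$$
Consequently
$$
S_q^*=\frac{\sqrt q}\pi\sum_{h\leq X}\frac{\chi_{-q}(h)}hK_h(q)+O(\log X),\qquad
K_h(q)=1-\cos\Big(\frac{2\pi hx}q\Big)\frac{\sin(2\pi hY/q)}{2\pi hY/q}.
$$
On $[X,2X]$ we have $0\leq K_h\leq2$ and $K_h'\ll x/(XY)$. If $H/4\leq h\leq H/2$, then $2\pi hx/q\in[\pi/4,\pi]$, and so $K_h(q)\geq1/4$.

Now expand $\sum_{q\in\Q}R_q^2S_q^*\log q$ as a sum over $h,m,m'$. The error in P\'olya's expansion contributes $O(X\log X)$. By \eqref{Eq:Primes} and partial summation, the terms in which $hmm'$ is not a square contribute
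$$
\ll M\,\frac xY\,X^{1/2+\theta+o(1)}=X^{1/2+\theta+3\delta+o(1)}=o(X\sqrt x),
$$
since $X\sqrt x\geq X^{3/2-\delta}$. The other terms are non-negative. Among them we keep those with $h=\ell j^2\in[H/4,H/2]$, where $\ell$ is a product of $k=\lfloor2\Phi(M)\rfloor$ distinct primes of $\p$. As $k\log w=o(\log H)$, each $\ell$ admits $\gg\sqrt{H/\ell}$ values of $j$. By \eqref{Eq:Corr} and \eqref{Eq:Tuples}, we conclude that
\begin{equation}\label{Eq:LongMain}
\sum_{q\in\Q}R_q^2S_q^*\log q\gg_\ep\frac{X^{3/2}}{\sqrt H}\,\frac{V^k}{k!}=X\sqrt x\,\frac{V^k}{k!}.
\end{equation}

It remains to remove the smoothing. We have $S(x,\chi_{-q})-S_q^*=\sum_{|n-x|\leq Y}\alpha_n\chi_{-q}(n)$, where the $\alpha_n$ are independent of $q$ and $|\alpha_n|\leq1$. Heath-Brown \cite[Corollary 2]{HB95} proved that, for any $\xi>0$ and any complex $\alpha_n$,
$$
\sum_\chi\Big|\sum_{n\leq Z}\alpha_n\chi(n)\Big|^2\ll_\xi Z^{1+\xi}\sum_{nn'=\square}|\alpha_n\alpha_{n'}|,
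$$
where $\chi$ runs over the real primitive characters of conductor at most $Z$. For squarefree $s\leq2x$, there are at most $1+O(Y/\sqrt{sx})$ positive integers $j$ with $|sj^2-x|\leq Y$. So our interval contains $\ll Y+\sum_{s\leq2x}Y^2/(sx)\ll Y\log X$ pairs whose product is a square. Taking $Z=2X$ and using the Cauchy--Schwarz inequality with \eqref{Eq:R}, we get
$$
\sum_{q\in\Q}R_q^2\,|S(x,\chi_{-q})-S_q^*|\log q\ll(MX)^{1/2}\big(X^{1+o(1)}Y\big)^{1/2}=o(X\sqrt x).
$$
Thus \eqref{Eq:LongMain} holds with $S(x,\chi_{-q})$ in place of $S_q^*$. By \eqref{Eq:R}, some $q\in\Q$ satisfies
$$
S(x,\chi_{-q})\gg_\ep\sqrt x\,\frac{V^k}{k!}=\sqrt x\exp\Big(\big(2\sqrt\delta+O(\ep)\big)\Phi(X)\Big).
$$
Letting $\ep$ tend to $0$ finishes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BoSe17} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

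\bibitem{BrTe19} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{DKMS26} P. Darbar, B. Kerr, M. Munsch and I. Shparlinski, \emph{Large values of $L(\sigma,\chi)$ over ratio sets of thin sets of characters}, arXiv:2604.02960.

\bibitem{Da00} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{DSWZZ25} Z. Dong, Y. Song, W. Wang, H. Zhang and S. Zhao, \emph{Large quadratic character sums with multiplicative coefficients}, arXiv:2509.20192.

\bibitem{DWWZZ26} Z. Dong, R. Wang, W. Wang, H. Zhang and S. Zhao, \emph{Large values of quadratic character sums}, arXiv:2608.15773.

\bibitem{DWZZ26} Z. Dong, W. Wang, H. Zhang and S. Zhao, \emph{Large values of quadratic Dirichlet $L$-functions at bounded height}, arXiv:2611.38706.

\bibitem{DoZh25} Z. Dong and Y. Zhang, \emph{Large quadratic character sums}, arXiv:2509.07651.

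\bibitem{FrTi05} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. \textbf{19} (2005), 700--718.

\bibitem{GrSo01} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. \textbf{14} (2001), 365--397; arXiv:math/9903196.

\bibitem{HB95} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{Ho13} B. Hough, \emph{The resonance method for large character sums}, Mathematika \textbf{59} (2013), 87--118; arXiv:1109.1786.

\bibitem{La26} Y. Lamzouri, \emph{A note on large values of Dirichlet $L$-functions for characters of fixed order at $1/2<\sigma\leq1$}, arXiv:2606.09818.

\bibitem{End26} \emph{Large values of short and long character sums at prescribed endpoints}, preprint, arXiv:2612.07525.

\bibitem{MRRW77} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory \textbf{23} (1977), 157--166.

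\bibitem{Mu20} M. Munsch, \emph{The maximum size of short character sums}, Ramanujan J. \textbf{53} (2020), 27--38.

\bibitem{NaSa09} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. \textbf{41} (2009), 199--207.

\bibitem{OAI26} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{So08} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\end{thebibliography}

\end{document}
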